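# Exact determination of the mass and spin of a supermassive black hole from a stellar-mass binary on a circular equatorial orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves from a stellar-mass binary near a supermassive black hole (SMBH) carry information about the SMBH. Existing proposals to extract its spin rely on the precession of the outer orbit. An orbit that has settled into an accretion disk is expected to be circular and equatorial, and so has no such precession. We show that its signal still determines both the mass and the spin. In geometric optics the waveform fixes the outer orbital frequency, the de Sitter precession rate and the orbital speed. The mass, spin and orbital radius then follow from an algebraic formula that is exact in the Kerr metric and needs no ray tracing. We prove that this solution is unique among stable circular equatorial orbits at three or more gravitational radii, for any orientation of the inner binary. We also obtain the leading-order errors in closed form. For a timing precision of 1 s, a radius of 50 gravitational radii and an inclination of 60°, the spin error is 0.09 at $10^8M_\odot$ and 0.009 at $10^9M_\odot$.

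---

*Introduction* – Stellar-mass black-hole binaries may form and merge close to SMBHs, for example at migration traps in the disks of active galactic nuclei [1]. A space-borne gravitational-wave (GW) detector can follow such a binary for years. Over that time the binary serves as both a clock and a gyroscope orbiting the SMBH.

The largest modulation is the Doppler shift, which gives the outer orbital frequency $\Omega_{\rm o}$ [2,3]. Yu and Chen [4] combined it with the de Sitter (dS) precession rate $\Omega_{\rm dS}\simeq 3M_3\Omega_{\rm o}/(2a_{\rm o})$ of the inner orbit. This separates the SMBH mass $M_3$ from the outer radius $a_{\rm o}$. Later work obtained the mass from the Shapiro delay [5], the transverse Doppler effect [6] and pericenter precession [7].

The dimensionless spin $\chi$ has been sought through the precession that it induces in the outer orbit [8,9]. Wu *et al.* [10] forecast spin errors of a few percent for loud sources on eccentric, inclined Kerr orbits, using a waveform built from the outer trajectory. Strong-field forward models of the signal have also become available [11–13]. To our knowledge they have not been inverted.

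The disk channel is the difficult case. Gas tends to circularize the outer orbit and to bring it into the disk plane, and the inner disk tends to align with the spin [14]. The trajectory is then fixed by $a_{\rm o}$ and $\Omega_{\rm o}$ alone, which leaves one combination of $M_3$ and $\chi$ free. The unknown spin also limits the mass measurement. The mass read from $\Omega_{\rm o}$ and $\Omega_{\rm dS}$ with the formula above is

$$
\frac{1}{\Omega_{\rm o}}\left(\frac{2\Omega_{\rm dS}}{3\Omega_{\rm o}}\right)^{3/2}=M_3\left[1-\chi\sqrt{x}+O(x)\right],\qquad x\equiv\frac{M_3}{a_{\rm o}} . \tag{1}
$$

The bias reaches 10% at $a_{\rm o}=100M_3$.

In this Letter we solve the inverse problem for these orbits. Yu and Chen noted that the Doppler amplitude and the orbital inclination provide a second measurement of $a_{\rm o}$. We give an exact version of this measurement and show that the redundancy determines the spin. Earlier closed formulas for the Kerr parameters use the redshifts of rays confined to the equatorial plane [15]. Here the observer is off that plane, at an unknown inclination, and the GW pattern supplies the missing geometry.

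We treat the binary's center of mass as a test particle, parallel transport its rest frame, and propagate the waves by geometric optics. "Exact" refers to this model. Masses and lengths include the cosmological redshift, $a_{\rm o}$ is the Boyer–Lindquist radius, $\chi<0$ denotes a retrograde orbit, and $G=c=1$.

*Waveforms* – Let $\tau$ be the binary's proper time and $t$ the arrival time. In its parallel-transported frame the inner binary has a fixed circular orbital plane and the phase

$$
\Phi=\Phi_{\rm c}-\left[\frac{\tau_{\rm c}-\tau}{5\mathcal M}\right]^{5/8}, \tag{2}
$$

where $\mathcal M$ is the chirp mass. The ray that reaches the detector leaves this frame in a direction $\boldsymbol n(t)$. Its polar angles about the inner angular momentum are $(\vartheta,\phi)$. The two circular polarizations at the detector are

$$
h_{\rm R}=\mathcal A\cos^4\!\frac{\vartheta}{2}\,e^{-2i(\Phi-\phi-\psi)},\qquad
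h_{\rm L}=\mathcal A\sin^4\!\frac{\vartheta}{2}\,e^{-2i(\Phi-\phi+\psi)} . \tag{3}
$$

The factor $\mathcal A$ contains the distance, redshift and magnification, and $\psi$ is the polarization angle. Neither will be needed. As known from studies of aberration [16,17], the signal depends on the emission direction in the source's *rest* frame.

We also use the co-rotating rest frame. Its axes $(\boldsymbol e_r,\boldsymbol e_\varphi,\boldsymbol e_z)$ point outward, along the motion and along the outer angular momentum. Denote the emission direction in this frame by $\tilde{\boldsymbol n}$. Conservation of the ray's Killing energy gives

$$
\frac{d\tau}{dt}=E\,\bigl(1+V\tilde n_\varphi\bigr), \tag{4}
$$

where $E$ is the specific orbital energy and $V$ is the speed relative to static observers. Equation (4) holds however strongly the ray is bent. For an unresolved source of light, $\tilde n_\varphi$ would be unknown. For a binary it is encoded in Eq. (3), so $V$ is the normalized slope of a linear relation between observables.

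The co-rotating frame turns relative to the parallel-transported one by $2\pi\kappa$ per outer orbit, where [18]

$$
\kappa\equiv1-\frac{\Omega_{\rm dS}}{\Omega_{\rm o}}=\left(1-3x+2\chi x^{3/2}\right)^{1/2}. \tag{5}
$$

If the inner and outer orbits are coplanar, the inner angular momentum does not move. The rotation then appears as a secular drift of $\phi$, which shifts the GW frequency [11,12].

*Results* – Let $\iota_J$ be the angle between the outer angular momentum and the direction to the observer. We call an image *regular* if $\tilde{\boldsymbol n}$ is an analytic, $2\pi$-periodic function of the source's azimuth $\varphi$. This excludes caustic crossings. At any fixed $\iota_J\ne\pi/2$, the direct image is regular for sufficiently large $a_{\rm o}/M_3$, by the implicit function theorem applied to the flat-space ray. The theorem below does not otherwise assume a weak field.

**Theorem.** *Consider stable circular equatorial Kerr orbits with $|\chi|\le1$ and $a_{\rm o}\ge3M_3$, seen through a regular image at $\iota_J\notin\{0,\pi/2,\pi\}$. Let the inclination, the inner orientation and all carrier parameters be unknown. Within this family, the waveform (3) on any open time interval uniquely determines $\Omega_{\rm o}$, $\kappa$ and $V$. These give*

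$$
x=1+\kappa^2-\frac{2\kappa\,(1+2\kappa^2)}{2\kappa+\sqrt{4\kappa^2-(1-V^2)(1+2\kappa^2)}}, \tag{6}
$$

$$
\chi=\frac{\kappa^2-1+3x}{2x^{3/2}},\qquad
M_3=\frac{2x^{3/2}}{(1+\kappa^2+3x)\,\Omega_{\rm o}},\qquad
a_{\rm o}=\frac{M_3}{x}. \tag{7}
$$

The proof is constructive and is given in the Supplemental Material. It covers coplanar inner binaries and removes the bias (1) to all orders. It also recovers $\mathcal M$ free of the redshift caused by the SMBH.

We now turn to noisy data and adopt the Fisher-matrix formalism. The estimates are of leading order in $v\equiv(M_3\Omega_{\rm o})^{1/3}\simeq\sqrt x$. They assume that the signal-to-noise ratio (SNR) $\rho$ accumulates over many outer orbits. By reflection symmetry we take $\iota_J<\pi/2$. There are two routes to the spin.

The first follows the theorem. In the weak field $V\simeq v$ and $\Omega_{\rm dS}/\Omega_{\rm o}\simeq\frac32v^2-\chi v^3$. The Doppler amplitude gives $v\sin\iota_J$ precisely, and the amplitudes of the precession sidebands give $\iota_J$. For a detector equally sensitive to both polarizations, and with the precession resolved,

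$$
(\Delta\chi)^2=\left(\frac{3\cos\iota_J}{\rho\,\sigma_\pm v}\right)^2+\left(\frac{\Delta\Omega_{\rm dS}}{v^3\Omega_{\rm o}}\right)^2 . \tag{8}
$$

The geometric factor $\sigma_\pm$ and the error $\Delta\Omega_{\rm dS}$ are given in the Supplemental Material. At $a_{\rm o}=50M_3$ and $\iota_J=60^\circ$, the first term dominates for $M_3\lesssim10^7M_\odot$. It gives $\Delta\chi\simeq19/\rho$ for an inner orbit tilted by $\lambda_L=45^\circ$, and $\Delta\chi\simeq24/\rho$ for a coplanar one. A spin error of 0.1 therefore needs $\rho\sim200$.

The second route uses only arrival times. It is much more precise for heavy SMBHs, for which $2\pi fM_3\gg1$ at GW frequency $f$. Measure $\varphi$ from the point of the orbit nearest the observer, and set $\varsigma=\tan(\iota_J/2)$. For $x\ll\cos^2\iota_J$, the propagation delay is

$$
D(\varphi)\simeq-a_{\rm o}\sin\iota_J\cos\varphi+4M_3\sum_{k\ge1}(-\varsigma)^k\left[\frac{\cos k\varphi}{k}-\chi x\sin k\varphi\right]. \tag{9}
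$$

The cosine series is the Shapiro delay in the harmonic form of Ref. [19]. The sine series is the frame-dragging delay studied for pulsars [20,21]. It is the only part that is odd in $\varphi$.

In stellar-mass pulsar binaries, the frame-dragging delay is masked by a beam-deflection delay of the same shape [21]. Rafikov and Lai noted that a massive black hole reverses this ordering [22]. For our source the deflection enters through $\phi$ and $\psi$. It introduces no new parameter and is smaller by a factor of order $1/(2\pi fM_3)$.

Define the timing precision by

$$
\sigma_t^{-2}=\int(2\pi f)^2\,d\rho^2 . \tag{10}
$$

After marginalizing over the carrier and over the outer orbit's inclination, phase and frequency, we find

$$
\Delta\chi=\frac{\sqrt{1-\varsigma^2}}{2\sqrt2\,\varsigma^2}\,\frac{a_{\rm o}\,\sigma_t}{M_3^2}, \tag{11}
$$

$$
\frac{\Delta M_3}{M_3}=\frac{\sigma_t}{M_3}\left[8\sum_{k\ge2}\varsigma^{2k}\left(\frac1k-\frac1{3\cos\iota_J}\right)^2\right]^{-1/2}. \tag{12}
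$$

The two errors are uncorrelated at this order. Neither depends on the dS period, and neither requires a measurement of the inner orientation. Equation (12) is the analytic form of the Shapiro measurement of Ref. [5]. The angular factor in Eq. (11) is 4.7, 0.87 and 0.39 at $\iota_J=30^\circ$, $60^\circ$ and $75^\circ$.

The fiducial binary of Ref. [4], at 1 Gpc, accumulates $\rho=13$ in TianGO before the last 0.1 yr of its inspiral. All of this lies above 12 mHz, which corresponds to $\sigma_t\lesssim1$ s. Table I evaluates the errors for this precision. The radius $50M_3$ is close to the inner migration trap of Ref. [1].

**Table I.** Equations (11) and (12) for $\iota_J=60^\circ$ and $\sigma_t=1$ s. Both errors scale linearly with $\sigma_t$.

| $M_3/M_\odot$ | $a_{\rm o}/M_3$ | Outer period (yr) | $\Delta M_3/M_3$ | $\Delta\chi$ |
|---|---|---|---|---|
| $10^8$ | 100 | 0.10 | 0.7% | 0.18 |
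| $10^8$ | 50 | 0.035 | 0.7% | 0.09 |
| $10^9$ | 50 | 0.35 | 0.07% | 0.009 |

*Summary and Discussion* – A binary on a circular equatorial orbit determines both the mass and the spin of its SMBH, although its trajectory alone cannot. Equations (6) and (7) extend the relation of Yu and Chen to the Kerr metric. Equations (8) and (11) give the precision for light and heavy SMBHs, respectively. We do not claim smaller errors than Refs. [7,10] on eccentric or inclined orbits, where outer precession supplies more information.

The timing route tolerates two likely complications. Static axisymmetric matter has a mirror symmetry, so its delay is even in $\varphi$ and cannot imitate the spin. Fitting for a small outer eccentricity removes at most the $k=2$ harmonic at leading order. This increases Eq. (11) by a factor of at most $1/\varsigma$, which is $\sqrt3$ at $60^\circ$.

The first route needs more careful modeling. The tidal torque causes inner precession at a rate of order $\Omega_{\rm o}^2/(\pi f)$, a fraction $\sim1/(\pi fM_3)$ of the spin term in $\Omega_{\rm dS}$. This rate is calculable from the same parameters, but it must be included for light SMBHs. So must any gas torques and the slow decay of the outer orbit.

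The theorem concerns noise-free data. It does not imply that a short observation is informative. The error formulas are leading-order Fisher estimates, which can be optimistic at low SNR [23], and we have not tested them by simulation. A Bayesian study with the waveforms of Refs. [12,13] would establish the SNR at which they are attained.

---

# Supplemental Material

## I. Explicit expressions for circular orbits

Write $s=\chi x^{3/2}$. A circular equatorial Kerr geodesic has [24]

$$
M_3\Omega_{\rm o}=\frac{x^{3/2}}{1+s},\qquad E=\frac{1-2x+s}{\sqrt{1-3x+2s}} . \tag{S1}
$$

It is stable when $1-6x+8s-3\chi^2x^2\ge0$. The co-rotating frame turns about $\boldsymbol e_z$, relative to a parallel-transported frame, at the constant proper rate $\omega_{\rm g}=(M_3/a_{\rm o}^3)^{1/2}$. The angle per orbit is $2\pi\kappa$, with $\kappa$ given by Eq. (5) [18]. Hence

$$
\boldsymbol n=R_z(\omega_{\rm g}\tau+\text{const})\,\tilde{\boldsymbol n}, \tag{S2}
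$$

where $R_z$ denotes a rotation about $\boldsymbol e_z$. Expanding Eq. (5) gives $1-\kappa=\frac32x-s+O(x^2)$, and Eq. (1) follows.

The stability condition implies

$$
\kappa^2\ge\tfrac34-\tfrac32x+\tfrac34\chi^2x^2 .
$$

For $x\le1/3$ the right side is at least $1/4$. Equality would require $x=1/3$ and $\chi=0$, which is unstable. We also have $2s<3x$. Therefore

$$
\tfrac12<\kappa<1 . \tag{S3}
$$

The stationary Killing vector lies in the plane of the four-velocity $U$ and $e_\varphi$, so $\xi=E(U-Ve_\varphi)$ with $V>0$. Its norm on the equator gives

$$
E^2(1-V^2)=1-2x . \tag{S4}
$$

A ray emitted with frequency $\omega_{\rm e}$ has wave vector $k=\omega_{\rm e}(U+\tilde n)$. The conserved quantity $-\xi\cdot k=\omega_{\rm e}E(1+V\tilde n_\varphi)$ is its frequency at infinity. The ratio of received to emitted frequency is $d\tau/dt$, which proves Eq. (4).

## II. Proof of the theorem

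Let $P=2\pi/\Omega_{\rm o}$. For a regular image, $\tau(t)$ and $\boldsymbol n(t)$ are analytic for all real $t$, and $d\tau/dt>0$. Both $\tilde{\boldsymbol n}$ and $d\tau/dt$ have period $P$.

**Lemma.** *The map $\varphi\mapsto\tilde{\boldsymbol n}$ is injective on the circle. The functions $1$, $\tilde n_r$ and $\tilde n_\varphi$ are linearly independent.*

*Proof.* Suppose two azimuths have the same $\tilde{\boldsymbol n}$. By axisymmetry, their rays are rotated copies of each other. Both reach the same off-axis observer, so the rotation is trivial. This proves injectivity.

A ray with $\tilde n_z=0$ stays in the equatorial plane. Since $\iota_J\ne\pi/2$, the curve $\tilde{\boldsymbol n}(\varphi)$ lies in one open hemisphere. A nontrivial linear relation among $1$, $\tilde n_r$ and $\tilde n_\varphi$ would confine it to a plane parallel to $\boldsymbol e_z$. Such a plane meets the open hemisphere in at most an open arc. No continuous injection maps a circle into an arc. ∎

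Equation (S2) gives

$$
\boldsymbol n(t+P)=R\,\boldsymbol n(t), \tag{S5}
$$

where $R$ is the rotation by $2\pi(1-\kappa)$ about $-\boldsymbol e_z$. By Eq. (S3), this angle lies strictly between $0$ and $\pi$.

The vector $\boldsymbol n$ is not constant. Otherwise Eq. (S5) would give $\boldsymbol n=\pm\boldsymbol e_z$, contradicting the lemma. Being continuous and of unit length, it therefore takes two linearly independent values. A rotation is thus determined by its action on the curve $\boldsymbol n(t)$.

**Step 1: the clock and the direction.** Along the inner binary's axes, write $n_1+in_2=\varrho e^{i\phi}$. We can take $\varrho$ and $\phi$ real and analytic by allowing $\varrho=\pm\sin\vartheta$ to change sign at its isolated zeros. This choice leaves Eq. (3) unchanged.

The ratio $|h_{\rm L}/h_{\rm R}|=\tan^4(\vartheta/2)$ determines $\vartheta$. The phase of $h_{\rm R}h_{\rm L}$ determines $\Theta=\Phi-\phi$ up to a constant.

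The function $\Theta(t)$ is analytic until the coalescence time $t_{\rm c}$, where its derivative diverges. Its values on an interval therefore determine $t_{\rm c}$. Near that time,

$$
\Theta=(t_{\rm c}-t)^{5/8}\,p_1(t)+p_2(t),
$$

with $p_1$ and $p_2$ analytic. This decomposition is unique, because $(t_{\rm c}-t)^{5/8}$ is not a ratio of analytic functions.

The first term determines $\hat\tau(t)\equiv[\tau(t)-\tau_{\rm c}]/\mathcal M$. The second determines $\phi(t)$ up to a constant. Analyticity also fixes $\varrho$ up to an overall sign. We thus know $\hat\tau(t)$ and $\boldsymbol n(t)$ for all $t$, the latter up to a fixed rotation of the axes.

**Step 2: the period.** Call $\Pi>0$ a *return time* if $d\hat\tau/dt$ has period $\Pi$ and $\boldsymbol n(t+\Pi)=R'\boldsymbol n(t)$ for some fixed rotation $R'$. This definition uses only the data. Clearly $P$ is a return time, and we show that it is the smallest.

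Evaluating $\boldsymbol n(t+P+\Pi)$ in both orders gives $RR'=R'R$. The angle of $R$ lies in $(0,\pi)$, so $R'$ preserves its oriented axis. Thus $R'$ is a rotation about $\boldsymbol e_z$.

The increment $\tau(t+\Pi)-\tau(t)$ is constant. Equation (S2) then gives $\tilde{\boldsymbol n}(t+\Pi)=R''\tilde{\boldsymbol n}(t)$, where $R''$ is a fixed rotation about $\boldsymbol e_z$. By Eq. (4), $\tilde n_\varphi$ has period $\Pi$, so

$$
\bigl(R''^{-1}\boldsymbol e_\varphi-\boldsymbol e_\varphi\bigr)\cdot\tilde{\boldsymbol n}(t)=0\quad\text{for all }t .
$$

The linear independence in the lemma forces $R''$ to be the identity. Injectivity then shows that $\varphi$ advances by a multiple of $2\pi$ during $\Pi$. Hence $\Pi$ is a multiple of $P$, and $\Omega_{\rm o}$ is determined.

**Step 3: the precession and the speed.** With $P$ known, Eq. (S5) determines $R$. Its oriented axis gives $\boldsymbol e_z$, and its angle gives $\kappa$.

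Let $\Delta\hat\tau$ be the increment of $\hat\tau$ in one period. Applying $R_z(-2\pi\kappa\hat\tau/\Delta\hat\tau)$ to $\boldsymbol n$ recovers $\tilde{\boldsymbol n}$, up to a fixed rotation about $\boldsymbol e_z$. Equation (4) now reads

$$
\frac{d\hat\tau}{dt}=c_0+\boldsymbol c\cdot\tilde{\boldsymbol n},\qquad \boldsymbol c\perp\boldsymbol e_z .
$$

The lemma makes these coefficients unique. They give $V=|\boldsymbol c|/c_0$ and $c_0=E/\mathcal M$.

**Step 4: the inversion.** Equation (5) gives $s=(\kappa^2-1+3x)/2$. Set $y=1+\kappa^2-x$, so that $E=y/(2\kappa)$. Equation (S4) becomes

$$
F(y)\equiv(1-V^2)\,y^2-8\kappa^2y+4\kappa^2(1+2\kappa^2)=0 .
$$

The leading coefficient is positive. At the physical root,

$$
F'(y)=-\frac{8\kappa^2(x+\kappa^2)}{y}<0 .
$$

The physical root is therefore the smaller one. Rationalizing it gives Eq. (6), and Eq. (7) follows from $s=\chi x^{3/2}$ and Eq. (S1). Finally, $\mathcal M=E/c_0$. ∎

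## III. Errors from the arrival time

To first order in $M_3$ and in the spin vector $\boldsymbol S=\chi M_3^2\boldsymbol e_z$, the metric is

$$
ds^2=-\Bigl(1-\frac{2M_3}{r}\Bigr)dt^2+\Bigl(1+\frac{2M_3}{r}\Bigr)d\boldsymbol r^2-\frac{4}{r^3}(\boldsymbol S\times\boldsymbol r)\cdot d\boldsymbol r\,dt .
$$

Along a ray with direction $\boldsymbol N$ and Euclidean length $\ell$,

$$
dt=\left[1+\frac{2M_3}{r}-\frac{2(\boldsymbol S\times\boldsymbol r)\cdot\boldsymbol N}{r^3}\right]d\ell .
$$

Take $\boldsymbol N=(\sin\iota_J,0,\cos\iota_J)$, and put $\mu=\sin\iota_J\cos\varphi$. On the unperturbed ray, $(\boldsymbol S\times\boldsymbol r)\cdot\boldsymbol N=-\chi M_3^2a_{\rm o}\sin\iota_J\sin\varphi$ is constant. The integrals from the source to the observer are

$$
\int\frac{d\ell}{r}=\text{const}-\ln(1+\mu),\qquad \int\frac{d\ell}{r^3}=\frac{1}{a_{\rm o}^2(1+\mu)} .
$$

Up to a constant, the delay is therefore

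$$
D=-a_{\rm o}\mu-2M_3\ln(1+\mu)+2\chi M_3x\,\frac{\sin\iota_J\sin\varphi}{1+\mu}. \tag{S6}
$$

Since $1+\mu=|1+\varsigma e^{i\varphi}|^2/(1+\varsigma^2)$, we have

$$
\ln(1+\mu)=\text{const}-2\sum_{k\ge1}\frac{(-\varsigma)^k}{k}\cos k\varphi .
$$

This series and its $\varphi$ derivative give Eq. (9). The omitted spin-independent terms of order $M_3x$ belong in a template. They are even in $\varphi$, however, and do not change the leading-order errors.

A change $\delta D$ shifts the GW phase by $2\pi f\,\delta D$. When the weight in Eq. (10) varies slowly over one outer orbit, the Fisher matrix is

$$
\Gamma_{ab}=\sigma_t^{-2}\,\langle\partial_aD\,\partial_bD\rangle_\varphi .
$$

Distinct harmonics are then orthogonal to one another and to the slowly varying carrier derivatives.

The $k=1$ harmonic is used up in fitting the amplitude $a_{\rm o}\sin\iota_J$, the orbital phase and $\Omega_{\rm o}$. It fixes the relative amplitude and the phase to $O(\sigma_t/a_{\rm o})$. This uncertainty changes the higher harmonics by only $O(x\sigma_t)$.

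The odd harmonics with $k\ge2$ give

$$
\Gamma_{\chi\chi}=\frac{(4M_3x)^2}{2\sigma_t^2}\sum_{k\ge2}\varsigma^{2k}=\frac{8M_3^2x^2\varsigma^4}{\sigma_t^2(1-\varsigma^2)},
$$

which is Eq. (11). Starting the sum at $k=3$ multiplies this information by $\varsigma^2$. This bounds the cost of fitting an eccentricity, whose leading delay has frequencies near $0$ and $2\Omega_{\rm o}$.

For the mass, hold $\Omega_{\rm o}$ and $a_{\rm o}\sin\iota_J$ fixed. Kepler's law gives $\delta\iota_J=-\frac13\tan\iota_J\,\delta\ln M_3$, and hence

$$
\delta\ln\varsigma=-\frac{\delta\ln M_3}{3\cos\iota_J}.
$$

The coefficient of $\cos k\varphi$ changes by

$$
4M_3(-\varsigma)^k\left(\frac1k-\frac1{3\cos\iota_J}\right)\delta\ln M_3 .
$$

Summing the squares over $k\ge2$ gives Eq. (12).

The cross-couplings are subleading. The mass derivative of the odd terms is smaller than that of the even terms by $O(x)$. The spin enters the even terms through Kepler's law at $O(M_3v^3)$, compared with $O(M_3v^2)$ in the odd terms.

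## IV. Errors from the precession sidebands

At leading order, the inner frame rotates rigidly about $\boldsymbol e_z$ at the rate $\Omega_{\rm dS}$. Apart from the common Doppler phase, the two helicities are

$$
h_\pm\propto e^{-2i\Phi\pm2i\psi_0}\sum_{m=-2}^{2}d^2_{m2}(\lambda_L)\,d^2_{m,\pm2}(\iota_J)\,e^{-im(\Omega_{\rm dS}t+\alpha_0)} .
$$

Here $d^2_{mm'}$ is the Wigner matrix, and $\psi_0$ and $\alpha_0$ are constants. When many precession cycles are observed, the ten lines are orthogonal. Their shares of $\rho^2$ are

$$
p_{m\pm}\propto\binom{4}{2+m}^2\left[\cot\frac{\lambda_L}{2}\,\cot^{\pm1}\frac{\iota_J}{2}\right]^{2m}.
$$

Angle brackets below denote averages with these weights.

The logarithmic amplitude of each line varies as

$$
\text{const}+m\,\delta\ln\cot\frac{\lambda_L}{2}\pm m\,\delta\ln\cot\frac{\iota_J}{2}.
$$

Marginalizing over the distance and $\lambda_L$ gives

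$$
\Delta\iota_J=\frac{\sin\iota_J}{\rho\,\sigma_\pm},\qquad
\sigma_\pm^2=\min_{A,B}\bigl\langle(\pm m-A-Bm)^2\bigr\rangle . \tag{S7}
$$

The phase of each line varies by $mt\,\delta\Omega_{\rm dS}$. Marginalizing over the slowly varying common carrier phase, $\psi_0$ and $\alpha_0$ gives

$$
\Delta\Omega_{\rm dS}=\frac{1}{\rho\,\sigma_m\sigma_T}. \tag{S8}
$$

Here $\sigma_m^2=\langle m^2\rangle-\langle m\rangle^2$, and $\sigma_T$ is the standard deviation of $t$ under the weight $d\rho^2$. For $\iota_J=60^\circ$ and $\lambda_L=45^\circ$, the sums give $\sigma_\pm=0.55$ and $\sigma_m=0.71$.

For $\lambda_L=0$ only $m=2$ survives. Equation (S7) then gives $\sigma_\pm=4\varsigma^4/(1+\varsigma^8)$, which is 0.44 at $60^\circ$. The rate $\Omega_{\rm dS}$ must now be separated from the chirp.

With $\theta=t_{\rm c}-t$, the derivatives of Eq. (2) span $\{1,\theta^{-3/8},\theta^{5/8}\}$, while the precession phase is linear in $\theta$. Thus $\Delta\Omega_{\rm dS}=1/(2\rho\,\sigma_\theta)$, where $\sigma_\theta$ is the weighted rms distance of $\theta$ from that span. For a uniform weight over a time $T$, the Müntz distance formula gives

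$$
\sigma_\theta=\frac{T}{\sqrt3}\prod_{q\in\{0,\,-3/8,\,5/8\}}\frac{|1-q|}{2+q}=0.035\,T .
$$

For $2\pi fa_{\rm o}\gg1$, the error in $v\sin\iota_J$ is negligible, so $\delta v=-v\cot\iota_J\,\delta\iota_J$. Varying $\Omega_{\rm dS}/\Omega_{\rm o}=\frac32v^2-\chi v^3$ gives, at leading order,

$$
\delta\chi=\frac{3\,\delta v}{v^2}-\frac{\delta\Omega_{\rm dS}}{v^3\Omega_{\rm o}} .
$$

The amplitude and phase errors of orthogonal lines are uncorrelated. Adding the two terms in quadrature yields Eq. (8).
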